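# Robustness to small diffusion of boundary-controlled linear hyperbolic PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the exponential stability of a one-dimensional linear hyperbolic system in closed loop survives a small diffusion. We allow any number of equations, in-domain couplings, delays in the controller and integral feedback terms. We compute the limit of the $L^2$ growth rate as the diffusion vanishes and prove estimates that are uniform in the diffusion. For diagonal diffusion, this yields a necessary and sufficient condition for robust stability. For full diffusion matrices, it does so under a boundary-layer condition whose strict violation causes instability. As an application, two heterodirectional equations with a known actuation delay, no longer than the round-trip time, can be stabilized robustly to diffusion if and only if the product of their reflections is smaller than four in modulus.

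## I. Introduction

This paper answers the following question. A boundary controller stabilizes a linear hyperbolic model, while the plant contains a small diffusion $\eta>0$ that the model neglects. Is the actual closed loop stable, and at what rate does it decay? Diffusion dissipates energy, but it also spoils the exact cancellations on which many controllers rely.

Without diffusion, stability is decided by the spectrum [2], [11]. Robustness to small delays is also well understood [10], [13], and low-pass filters in the loop have been studied recently [15]. Auriol, Aarsnes, Martin and Di Meglio [1] showed that cancelling a boundary reflection can destroy the delay margin of a backstepping controller. Less is known about diffusion. Bastin, Coron and Hayat [3] proved that it makes a dead-beat loop of two transport equations robust to errors on the speeds, and they exhibited another loop that it destabilizes. A fluid model is treated in [4], and fourth-order diffusion in [5]. These works analyze particular systems. To our knowledge, no general criterion separates the two behaviors.

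Our main contribution (Theorem 2) is such a criterion, together with the exact limit of the growth rate. Three ranges of frequencies contribute to this limit:

- **Frequencies of order one** contribute the spectrum of the hyperbolic model.
- **Frequencies of order $\eta^{-1/2}$** contribute the roots of the boundary difference equation, with an added damping of arbitrary strength.
- **Frequencies of order $\eta^{-1}$** contribute reflections created by the boundary layers. These reflections vanish if the diffusion is diagonal.

The key idea comes from [1]. There, the closed loop is rewritten as a difference equation plus distributed terms that fade at high frequency, and Rouché's theorem transfers roots from the difference equation to the full system. We apply this argument in frequency windows that move to infinity as $\eta\to0$, so that each window produces its own difference equation. Rescaled spectra of a similar kind occur for equations with a large delay [12]. Our boundary-layer condition is of the type used in [9], [14].

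The criterion also leads to a design result (Theorem 3). We find the best decay rate that can be guaranteed, uniformly in the diffusion, for the system of [1] with a known actuation delay. Its proof combines the delay equation of [1] with the conformal mapping used by Tannenbaum [16] for gain margins.

Section II presents the mechanism on two transport equations. Section III treats the general case, and Section IV draws the consequences for control design. The main technical lemma is proved in the Appendix.

## II. A tutorial example: transport equations with diffusion

### A. Description of the system

Let $g\ne0$ and consider, for $x\in(0,1)$,
$$\partial_ty_i+\partial_xy_i=\eta\,\partial_x^2y_i,\qquad \partial_xy_i(t,1)=0,\qquad i=1,2,$$
$$y_1(t,0)=g\,y_2(t,1)+U(t),\qquad y_2(t,0)=y_1(t,1).$$
For $\eta=0$ the Neumann conditions are dropped, and the control $U(t)=-g\,y_1(t-1,1)$ brings the state to zero in finite time. The case $g=1$ is the loop studied in [3].

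### B. Transfer function

The transfer function from $y_i(t,0)$ to $y_i(t,1)$ is
$$f_\eta(s)=\frac{(1-\mu_-/\mu_+)\,e^{\mu_-}}{1-(\mu_-/\mu_+)\,e^{\mu_--\mu_+}},\qquad \mu_\pm=\frac{1\pm\sqrt{1+4\eta s}}{2\eta}.$$

**Lemma 1.** *For every real $\gamma$, $f_\eta(s)-e^{-s}e^{-\eta(\operatorname{Im}s)^2}\to0$ as $\eta\to0$, uniformly on $\operatorname{Re}s\ge\gamma$.*

*Proof.* For small $\eta$ we have $\operatorname{Re}\sqrt{1+4\eta s}\ge1/2$. Hence $|\mu_-|\le|\mu_+|$ and the denominator of $f_\eta$ tends to $1$ uniformly. We now argue along sequences.

If $\operatorname{Re}s$ and $\eta|s|^2$ are bounded, then $\mu_-/\mu_+\to0$ and
$$\mu_-=-s+\eta s^2+O(\eta^2|s|^3)=-s-\eta(\operatorname{Im}s)^2+o(1).$$

If $\operatorname{Re}s+\eta|s|^2\to\infty$, both terms in the statement tend to zero. To see this for $f_\eta$, write $\mu_-=p+ib$ with $p\le1/(2\eta)$. The equation $\eta\mu_-^2-\mu_-=s$ gives $\operatorname{Re}s+\eta b^2=\eta p^2-p$ and $\operatorname{Im}s=b(2\eta p-1)$. A lower bound on $p$ would bound $\operatorname{Re}s$ and $\eta|s|^2$, so $p\to-\infty$. ∎

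### C. Closed-loop analysis

**Theorem 1.** *As $\eta\to0$, the supremum of the real parts of the closed-loop poles tends to $\frac12\ln(|g|/4)$.*

*Proof.* The poles are the roots of $1-gf_\eta(f_\eta-e^{-s})$. By Lemma 1, on every right half-plane this function equals
$$1+g\,a(1-a)e^{-2s}+o(1),\qquad a=e^{-\eta(\operatorname{Im}s)^2}\in(0,1].$$
The inequality $a(1-a)\le1/4$ gives the upper bound.

For the lower bound, choose $\omega_\eta\in2\pi\mathbb Z$ with $\eta\omega_\eta^2\to\ln2$. Evaluated at $s+i\omega_\eta$, the function converges locally uniformly to $1+ge^{-2s}/4$. Rouché's theorem gives poles whose real parts tend to $\frac12\ln(|g|/4)$. ∎

For $g=1$, the stability half of this statement goes back to [3]. Theorem 1 shows that the limit rate is finite although the model converges in finite time, and that the loop is unstable for $|g|>4$ and all small $\eta$.

## III. General case of $n$ coupled equations

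### A. Description of the system

Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, where the $\lambda_i\in C^1([0,1])$ are real and do not vanish. We assume that two speeds are either identical or nowhere equal.

The inflow end of component $i$ is $x=0$ if $\lambda_i>0$ and $x=1$ otherwise. The other end is its outflow end. For a vector function $v$, we write $v_{\rm in},v_{\rm out}\in\mathbb C^n$ for the corresponding boundary values.

Diffusion acts on a set $V\subset\{1,\dots,n\}$ of components. The real $C^1$ matrix $D(x)$ vanishes outside its $V\times V$ block, and this block has a positive definite symmetric part. The components outside $V$ can represent delay lines or observers. The closed loop is
$$\partial_ty+\partial_x(\Lambda w)=M(x)y+P(x)w_{\rm out},\qquad w=y-\eta\Lambda^{-1}D\,\partial_xy,\tag{1}$$
$$w_{\rm in}=Kw_{\rm out}+\int_0^1N(x)y\,dx,\qquad y_{\rm out}=w_{\rm out}.\tag{2}$$
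Here $K$ is an arbitrary matrix, $M\in L^\infty$ and $P,N\in L^2$. The conditions (2) are those of Danckwerts [8]: the total flux is prescribed at the inflow, and the diffusive flux vanishes at the outflow. For $\eta=0$ we have $w=y$ and recover the hyperbolic model.

Let $\mathcal D_\eta$ be the space of $y\in H^1(0,1)^n$ with $y_V\in H^2$ and $y_{\rm out}=w_{\rm out}$, and let $\mathcal D_0=H^1(0,1)^n$. Define $L_\eta(s):\mathcal D_\eta\to L^2\times\mathbb C^n$ by
$$L_\eta(s)y=\Big(sy+(\Lambda w)'-My-Pw_{\rm out},\ \ w_{\rm in}-Kw_{\rm out}-\int_0^1Ny\Big).$$
Let $A_\eta$ be the operator on $L^2$ associated with (1)–(2).

Integration by parts and the identity $2\operatorname{Re}(\bar y_iw_i)-|y_i|^2=|w_i|^2-|y_i-w_i|^2$ give, on $\mathcal D_\eta$,
$$2\operatorname{Re}\langle(\Lambda w)',y\rangle=2\eta\operatorname{Re}\langle Dy',y'\rangle+\langle\Lambda'y,y\rangle+|w_{\rm out}|_\Lambda^2-|w_{\rm in}|_\Lambda^2+|y_{\rm in}-w_{\rm in}|_\Lambda^2.\tag{3}$$
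In $|\cdot|_\Lambda^2$, component $i$ is weighted by $|\lambda_i|$ at the relevant end.

**Lemma 2.** *For each $\eta\ge0$, $L_\eta(s)$ is Fredholm of index zero, and $A_\eta$ has compact resolvent and generates a $C_0$-semigroup.*

*Proof.* When $\eta=0$, read $V=\emptyset$ in this proof. The map $y\mapsto(\Lambda w)'$ sends the product of Sobolev spaces onto $L^2$, with a kernel of dimension $n+|V|$. There are $n+|V|$ boundary conditions, and the other terms are compact. So the index is zero.

Next, weight each component outside $V$ by a positive $C^1$ function equal to $1$ at its inflow and large at its outflow. In the resulting version of (3), these outflows absorb their own contribution to $|w_{\rm in}|^2$. The outflows in $V$ are absorbed by $\eta\|y_V'\|^2$, since $|y_{V,\rm out}|^2\le\varepsilon\|y_V'\|^2+C_\varepsilon\|y_V\|^2$.

Thus $A_\eta-c_\eta$ is dissipative in an equivalent norm, for some $c_\eta$. For large real $s$, $L_\eta(s)$ is then injective, hence bijective. The Lumer–Phillips theorem applies, and the resolvent is compact because it maps into $H^1$. ∎

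For $\eta>0$, we write $\alpha(\eta)$ for the growth bound of the semigroup. We write $\alpha_0$ for the supremum of the real parts of the eigenvalues of $A_0$, with $\sup\emptyset=-\infty$.

**Definition 1.** The closed loop is *diffusion-robustly stable* if there are $C,\varepsilon,\eta_0>0$ such that $\|e^{tA_\eta}\|\le Ce^{-\varepsilon t}$ for all $t\ge0$ and $0<\eta<\eta_0$.

### B. A family of difference equations

*1) Transmission across the domain.* Set
$$\tau_i=\int_0^1\frac{dx}{|\lambda_i|},\qquad E(s)=\operatorname{diag}(e^{-\tau_is}).$$
For a matrix $B$, let $B^\natural$ be obtained by keeping the entries $B_{ij}$ with $\lambda_i\equiv\lambda_j$ and setting the others to zero. For $\theta\ge0$, define the matrix $\Gamma_\theta$ by $z_{\rm out}=\Gamma_\theta z_{\rm in}$, where
$$(\Lambda z)'=(M^\natural-\theta\Lambda^{-2}D^\natural)z.\tag{4}$$
This is an initial value problem for each group of equal speeds. Define $\Gamma_\infty$ in the same way after deleting the components in $V$, and extend it by zero.

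When $M^\natural$ and $D^\natural$ are diagonal, for instance when the speeds are distinct,
$$\Gamma_\theta=\Gamma_0\operatorname{diag}(e^{-\theta\kappa_i}),\qquad \kappa_i=\int_0^1\frac{D_{ii}}{|\lambda_i|^3}\,dx.\tag{5}$$

*2) Reflection by the boundary layers.* Let $\operatorname{Re}\zeta\ge0$, $\zeta\neq0$, and $u\in\mathbb C^n$. Keep only the components in $V$ and freeze $\Lambda,D$ at one end. On the half-line $X>0$ for the end $0$, or $X<0$ for the end $1$, we seek $Y\in H^2$ with
$$\zeta Y+\Lambda W'=0,\qquad W=Y-\Lambda^{-1}DY'.\tag{6}$$
We impose $W_i(0)=u_i$ if this end is the inflow of $i$, and $W_i(0)=Y_i(0)$ if it is the outflow of $i$. In the second case we set $(R(\zeta)u)_i=W_i(0)$. The rows of $R(\zeta)$ outside $V$ are zero, and we put $R(0)=R(\infty)=0$.

This problem has a unique solution. Indeed, $\det(\zeta+\mu\Lambda-\mu^2D)$ has no imaginary root $\mu$. Deforming $(\zeta,\Lambda,D)$ linearly into $(1,0,I)$ shows that it has $|V|$ roots on each side of the imaginary axis. So the decaying solutions form a space of dimension $|V|$, which is the number of boundary conditions. The computation leading to (3) gives
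$$\operatorname{Re}\zeta\,\|Y\|^2+\|Y'\|^2\le C|u|^2,$$
hence uniqueness, and therefore existence.

Since $|Y(0)|^2\le2\|Y\|\|Y'\|$, this estimate also shows that $R(\zeta)\to0$ as $\zeta\to+\infty$. By uniqueness, $R\equiv0$ if $D$ is diagonal, or if all the speeds in $V$ have the same sign.

*3) The limit of the open loop.* The next lemma shows that these matrices describe every possible high-frequency limit. It is proved in the Appendix.

**Lemma 3.** *Let $\eta_k\to0^+$ and $s_k=\sigma_k+i\omega_k$, with $\sigma_k$ bounded below. Let $y_k\in\mathcal D_{\eta_k}$ satisfy*
$$s_ky_k+(\Lambda w_k)'=My_k+f_k,\tag{7}$$
*where $y_k$ is bounded in $L^2$, $f_k$ converges in $L^2$, and $w_{k,\rm in}\to u$.*

*If $s_k$ converges, then along a subsequence $y_k\to y$ in $L^2$ and $w_k\to y$ uniformly, where $y\in H^1$ solves the limit equation with $\eta=0$.*

*If $|s_k|\to\infty$, then in each of the following cases $y_k\rightharpoonup0$ in $L^2$ and $w_{k,\rm out}\to Gu$. Moreover, $y_k\to0$ in $L^2$ if $u=0$.*

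- *(a) $\sigma_k\to\sigma$, $E(i\omega_k)\to\Phi$ and $\eta_k|s_k|^2\to\theta<\infty$. Then $G=\Phi E(\sigma)\Gamma_\theta$.*
- *(b) $\sigma_k\to\sigma$, $E(i\omega_k)\to\Phi$, $\eta_k|s_k|^2\to\infty$ and $\eta_ks_k\to\zeta\in i\mathbb R\cup\{\infty\}$. Then $G=R(\zeta)+\Phi E(\sigma)\Gamma_\infty$.*
- *(c) $\sigma_k\to+\infty$ and $\eta_ks_k\to\zeta\in\mathbb C\cup\{\infty\}$. Then $G=R(\zeta)$.*

Every sequence with $|s_k|\to\infty$ and $\sigma_k$ bounded below has a subsequence of one of these three types.

### C. Closed-loop analysis

Define
$$\alpha_1=\sup\{\operatorname{Re}s:\ \det(I-KE(s)\Gamma_\theta)=0\ \text{for some }\theta\ge0\},$$
$$\alpha_2=\sup\{\operatorname{Re}s:\ \det(I-KR(i\xi)-KE(s)\Gamma_\infty)=0\ \text{for some }\xi\in\mathbb R\},$$
and
$$\alpha_*=\max(\alpha_0,\alpha_1,\alpha_2).$$
The boundary-layer condition is
$$\det(I-KR(\zeta))\ne0\quad\text{for }\operatorname{Re}\zeta\ge0.\tag{H}$$
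It holds for every $K$ when $D$ is diagonal.

**Theorem 2.** *(i) Assume (H). Then*
$$\lim_{\eta\to0^+}\alpha(\eta)=\alpha_*,$$
*and the spectral abscissa of $A_\eta$ has the same limit. For every $\gamma>\alpha_*$ there are $C,\eta_0>0$ such that*
$$\|e^{tA_\eta}\|\le Ce^{\gamma t},\qquad t\ge0,\quad0<\eta<\eta_0.\tag{8}$$
*In particular, the closed loop is diffusion-robustly stable if and only if $\alpha_*<0$.*

*(ii) If $\det(I-KR(\zeta_0))=0$ with $\operatorname{Re}\zeta_0>0$, then $A_\eta$ has eigenvalues $s_\eta$ with $\eta s_\eta\to\zeta_0$ as $\eta\to0$.*

*Proof.* **Step 1: a uniform frequency estimate.** Assume (H) and let $\gamma>\alpha_*$. We claim that, for small $\eta$,
$$\|y\|+|w_{\rm out}|\le C\,\|L_\eta(s)y\|\qquad\text{for all }y\in\mathcal D_\eta,\ \operatorname{Re}s\ge\gamma,\tag{9}$$
with $C$ independent of $\eta$ and $s$.

Otherwise there are $\eta_k\to0$, $s_k$ and $y_k$ with $\|y_k\|+|w_{k,\rm out}|=1$ and $L_{\eta_k}(s_k)y_k\to0$. Along a subsequence, $w_{k,\rm out}\to v$ and $w_{k,\rm in}\to u$. Lemma 3 applies, with $f_k\to Pv$.

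If $s_k$ is bounded, we obtain an eigenvalue of $A_0$ with real part at least $\gamma$, which is impossible. So we may assume that one of (a)–(c) holds. Then $\int Ny_k\to0$, so that $u=Kv$ and $v=Gu$.

The matrix $I-KG$ is invertible. In case (c) this is (H). In cases (a) and (b), write $G=R+\Phi E(\sigma)\Gamma$, with $R=0$ in case (a). The entire function $s\mapsto\det(I-KR-K\Phi E(s)\Gamma)$ is the locally uniform limit of
$$\det(I-KR-KE(s+i\omega_k)\Gamma),$$
and these functions have no zero in $\operatorname{Re}s>\alpha_*$. The limit is not identically zero, since it tends to $\det(I-KR)\ne0$ as $s\to+\infty$. By Hurwitz's theorem it does not vanish at $s=\sigma$.

Hence $u=v=0$, and $y_k\to0$ by Lemma 3. This contradicts the normalization and proves (9). By Lemma 2, $L_\eta(s)$ is therefore invertible for $\operatorname{Re}s\ge\gamma$ and small $\eta$.

**Step 2: proof of (8).** Let $B_\eta$ be the generator obtained when $M,P,K,N$ are zero. Fix $c\ge(1+\|\Lambda'\|_\infty)/2-\gamma$. By (3), classical solutions of $\partial_ty=(B_\eta-c)y$ with initial state $y^0$ satisfy
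$$\int_0^\infty e^{-2\gamma t}\big(\|y\|^2+|w_{\rm out}|^2\big)\,dt\le C\|y^0\|^2,\tag{10}$$
uniformly in $\eta$. Put $\hat y^c(s)=(s+c-B_\eta)^{-1}y^0$. By the Paley–Wiener theorem and density, for every $y^0\in L^2$ the pair $(\hat y^c,\hat w^c_{\rm out})$ belongs to the Hardy space $H^2$ of $\{\operatorname{Re}s>\gamma\}$, with norm at most $C\|y^0\|$.

Now let $y^0$ be in the domain of $A_\eta$, and put $\hat y(s)=(s-A_\eta)^{-1}y^0$. Then
$$L_\eta(s)(\hat y-\hat y^c)=\Big((c+M)\hat y^c+P\hat w^c_{\rm out},\ \ K\hat w^c_{\rm out}+\int_0^1N\hat y^c\Big).$$
By (9), the pair $(\hat y,\hat w_{\rm out})$ obeys the same Hardy space bound. Hence (10) also holds for the closed-loop solution.

Finally, (2) and (3) give $\frac{d}{dt}\|y\|^2\le C(\|y\|^2+|w_{\rm out}|^2)$ uniformly in $\eta$. Integrating $\frac{d}{dt}(e^{-2\gamma t}\|y\|^2)$ and using (10) yields (8).

**Step 3: eigenvalues at low frequency.** Let $s_0$ be an eigenvalue of $A_0$, and take a small circle around it in the resolvent set. The argument of Step 1 for bounded $s_k$ shows that (9) holds on this circle for small $\eta$. By Lemma 3, $(s-A_\eta)^{-1}$ converges strongly to $(s-A_0)^{-1}$ there.

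The Riesz projections of the circle therefore converge strongly to a nonzero projection. So $A_\eta$ has an eigenvalue inside the circle for all small $\eta$.

**Step 4: eigenvalues at high frequency.** Fix any real $\gamma$. Apply the argument of Step 1 with $K$ replaced by $0$ and $|s_k|\to\infty$. It shows that, for $\eta$ small, $\operatorname{Re}s\ge\gamma$ and $|s|$ large, the problem
$$sy+(\Lambda w)'=My+Pw_{\rm out},\qquad w_{\rm in}=h+\int_0^1Ny$$
has a unique solution $y\in\mathcal D_\eta$, with $\|y\|+|w_{\rm out}|\le C|h|$. This does not require (H).

Write $w_{\rm out}=\mathbf G_\eta(s)h$. The matrix $\mathbf G_\eta$ is holomorphic and uniformly bounded in this region. Every root of $\det(I-K\mathbf G_\eta)$ is an eigenvalue of $A_\eta$. Lemma 3 gives the pointwise limits of $\mathbf G_\eta$, and they are locally uniform by Vitali's theorem.

For each $\varepsilon>0$, the set $\{\omega\in\mathbb R:|E(i\omega)-I|<\varepsilon\}$ has bounded gaps, by almost periodicity. So, given real $t_\eta$ with $|t_\eta|\to\infty$, there are $\omega_\eta\sim t_\eta$ with $E(i\omega_\eta)\to I$. We make the following choices.

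- With $t_\eta=\sqrt{\theta/\eta}$, or $t_\eta=\eta^{-1/4}$ if $\theta=0$, we get $\mathbf G_\eta(s+i\omega_\eta)\to E(s)\Gamma_\theta$.
- With $t_\eta=\xi/\eta$, or $t_\eta=\eta^{-3/4}$ if $\xi=0$, we get $\mathbf G_\eta(s+i\omega_\eta)\to R(i\xi)+E(s)\Gamma_\infty$.

Under (H), none of the limit determinants is identically zero. Let $s_0$ be a root occurring in the definition of $\alpha_1$ or $\alpha_2$. By Rouché's theorem, $A_\eta$ has eigenvalues $s_0+i\omega_\eta+o(1)$.

Together with Step 3, this shows that the lower limit of the spectral abscissa is at least $\alpha_*$. The spectral abscissa is at most $\alpha(\eta)$, so (8) completes the proof of (i).

For (ii), case (c) of Lemma 3 gives $\mathbf G_\eta(\zeta/\eta)\to R(\zeta)$ locally uniformly in $\operatorname{Re}\zeta>0$. The function $\det(I-KR(\zeta))$ tends to $1$ as $\zeta\to+\infty$, so Rouché's theorem applies again. ∎

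**Remark 1.** Taking $V=\emptyset$ in Step 4 shows that the roots of $\det(I-KE(s)\Gamma_0)$ have real part at most $\alpha_0$. Theorem 2 with $V=\emptyset$ then recovers the known fact that $\alpha_0$ is the growth bound of the hyperbolic model (see [11]). Since $\alpha_*\ge\alpha_0$, a vanishing diffusion never improves the limit rate.

## IV. Diffusion-robust control design

### A. When diffusion is harmless

Let $\mathbb T^n$ be the set of diagonal unitary matrices, and set
$$r(\sigma)=\max_{\Phi\in\mathbb T^n}\operatorname{spr}\big(K\Phi E(\sigma)\Gamma_0\big),$$
where spr is the spectral radius. When $\Gamma_0$ is diagonal, $r(0)<1$ is the Hale–Silkowski condition for stability under small changes of the delays [10].

**Corollary 1.** *Let $D$ and $M^\natural$ be diagonal.*

1. *If $\alpha_0<0$ and $r(0)<1$, the closed loop is diffusion-robustly stable.*
2. *If $\tau_1,\dots,\tau_n$ are rationally independent, then $\alpha_*=\alpha_0$.*

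*Proof.* The spectral radius of a holomorphic matrix function is subharmonic [17]. So $r(\sigma)$ is also the maximum over all diagonal $\Phi$ with entries of modulus at most one. By (5) and $R=0$, any root $s$ occurring in the definition of $\alpha_1$ or $\alpha_2$ satisfies $r(\sigma)\ge1$ for all $\sigma\le\operatorname{Re}s$. Since $r$ is continuous, the first claim follows.

For the second, take such a root $s$. As $r(+\infty)=0$, there is $\sigma\ge\operatorname{Re}s$ with $r(\sigma)=1$. Thus $\det(I-K\Phi E(\sigma)\Gamma_0)=0$ for some $\Phi\in\mathbb T^n$. By Kronecker's theorem, $\Phi$ is a limit of matrices $E(i\omega_k)$. By Hurwitz's theorem, $\det(I-KE(\cdot)\Gamma_0)$ has roots with real parts arbitrarily close to $\sigma$. Remark 1 gives $\sigma\le\alpha_0$. ∎

In this setting, diffusion can destabilize only if the travel times are rationally dependent, as happens in dead-beat designs. The first claim contrasts with the effect of quasilinear perturbations, for which the Hale–Silkowski condition is not sufficient [6].

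### B. Control law for two heterodirectional equations

Consider the plant of [1] with diffusion. We take $\Lambda=\operatorname{diag}(\lambda,-\mu)$ and $D=\operatorname{diag}(d_1,d_2)$, where $\lambda,\mu,d_1,d_2$ are positive constants. The matrix $M$ is continuous with zero diagonal, and
$$w_1(t,0)=q\,w_2(t,0),\qquad w_2(t,1)=\rho\,w_1(t,1)+U(t-\delta).$$
Put $\tau=1/\lambda+1/\mu$ and $g=\rho q$, and assume $g\ne0$. By (5), one round trip is attenuated by a factor $a=e^{-\theta(\kappa_1+\kappa_2)}\in(0,1]$. The value $a=0$ corresponds to $\Gamma_\infty$.

If $\delta=0$, the backstepping laws of [1], [7] leave a residual reflection $\tilde\rho$ at $x=1$. The determinants are $1-aq\tilde\rho e^{-\tau s}$, so Remark 1 gives $\alpha_*=\alpha_0$. These laws therefore tolerate diffusion for every $g$, and for the finite-time law $\alpha(\eta)\to-\infty$.

Now let $\delta>0$ be known. We model the delay by one more diffusion-free transport equation. A controller is *admissible* if it has the following form.

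- It consists of finitely many diffusion-free transport equations with constant speeds, coupled through $M$ only among themselves, and with arbitrary injection terms $P$.
- Its inflows and $U$ are linear combinations of its own outflows, of the measurement $w_1(t,1)$, and of integrals of the whole state.

The closed loop then has the form (1)–(2), with $R=0$.

**Theorem 3.** *For $0<\delta\le\tau$,*
$$\min_{\text{admissible controllers}}\ \lim_{\eta\to0^+}\alpha(\eta)=\frac1\tau\ln\frac{|\rho q|}{4}.$$
*In particular, an admissible controller giving diffusion-robust stability exists if and only if $|\rho q|<4$. The lower bound holds for every $\delta>0$.*

*Proof.* **Lower bound.** Eliminating the controller components by a Schur complement, the determinants defining $\alpha_1$ and $\alpha_2$ become
$$X(s)\big(1-aF(s)\big),\qquad F(s)=q\,e^{-\tau s}\big(\rho+e^{-\delta s}C(s)\big),\qquad a\in[0,1].\tag{11}$$
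Here $X$ is the determinant of the controller's own difference equation, and $C$ is its transfer function. The function $C$ is holomorphic where $X\neq0$ and bounded for large $\operatorname{Re}s$.

Let $\gamma>\alpha_*$. Taking $a=0$ shows that $F$ is holomorphic in $\operatorname{Re}s>\gamma$. The other values of $a$ show that $F$ omits $[1,\infty)$ there.

The map $k(z)=4z/(1+z)^2$ sends the unit disc conformally onto $\mathbb C\setminus[1,\infty)$. So $\psi=k^{-1}\circ F$ satisfies $|\psi|<1$. Since $\delta>0$, we have $e^{\tau s}\psi(s)\to g/4$ as $\operatorname{Re}s\to\infty$, uniformly in $\operatorname{Im}s$. The function $e^{\tau(s-\gamma)}\psi(s)$ is therefore bounded in $\operatorname{Re}s>\gamma$. By the Phragmén–Lindelöf principle, its modulus is at most $1$. Letting $s\to+\infty$ gives $|g|/4\le e^{\tau\gamma}$.

**An optimal controller.** We use the following result of [1, Section III-B] for $\eta=0$. There is an invertible Volterra transformation of the second kind $y\mapsto\tilde y$ such that $b(t)=\tilde y_2(t,1)$ satisfies
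$$\tilde y_1(t,x)=q\,b\Big(t-\frac1\mu-\frac x\lambda\Big),\qquad\tilde y_2(t,x)=b\Big(t-\frac{1-x}\mu\Big),$$
$$b(t)=g\,b(t-\tau)-\int_0^\tau\tilde N(\nu)\,b(t-\nu)\,d\nu+U(t-\delta),\tag{12}$$
where $\tilde N$ is bounded.

The plant state at time $t$ determines $b$ on $(t-\tau,t)$. Together with the content of the delay line, it determines $b$ on $(t,t+\delta)$ through the Volterra equation (12). Hence
$$J(t)=\int_0^\tau\tilde N(\nu)\,b(t+\delta-\nu)\,d\nu$$
is a bounded linear functional of the state at time $t$, that is, an integral term with an $L^2$ kernel. Also, $\tilde y_1(t,1)$ is the measurement plus an integral term. Keeping these functionals of the state for all $\eta$, we define
$$m(t)=\tilde y_1(t,1)-\frac g2\,m(t-\tau)-\frac{g^2}{16}\,m(t-2\tau),$$
$$U(t)=J(t)-\rho\Big(\frac g2\,m(t+\delta-\tau)+\frac{g^2}{16}\,m(t+\delta-2\tau)\Big).\tag{13}$$
This controller is admissible. It uses two delay lines of length $\tau$ and, if $\delta<\tau$, one of length $\tau-\delta$.

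Put $z=e^{-\tau s}$. Then $X=(1+gz/4)^2$ and $F=gz/X$, so (11) equals
$$1+(2-4a)\frac{gz}{4}+\Big(\frac{gz}{4}\Big)^2.$$
Since $|2-4a|\le2$, all its roots satisfy $|gz/4|=1$. Hence $\alpha_1=\alpha_2=\tau^{-1}\ln(|g|/4)$.

It remains to bound $\alpha_0$. An eigenfunction of $A_0$ gives signals $b(t)=b_0e^{st}$ and $m(t)=m_0e^{st}$. They are not both zero, since they determine the whole state. By (12) and (13),
$$Xm_0=qz\,b_0,\qquad(1-gz)\,b_0=-\rho(X-1)\,m_0.$$
The determinant of this system is $X-gz=(1-gz/4)^2$, so $|gz/4|=1$ again. Theorem 2 concludes the proof. ∎

### C. An example with cross-diffusion

Condition (H) cannot be dropped. In the plant of Section IV-B, take
$$\lambda=\mu=1,\qquad q=-8,\qquad D=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
Let $p=\sqrt{1+4\zeta}$ and $\nu=(1-p)/2$. The solution of (6) at the end $x=0$ is
$$Y_1=\frac{u_1}{1-\nu}\,e^{\nu X},\qquad Y_2=\frac{u_1\nu}{2(1-\nu)}\Big(\frac{2-\nu}{1-\nu}\,e^{(\nu-1)X}-e^{\nu X}\Big).$$
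This gives $R_{21}=(1-p)/(1+p)^2$, and all other entries of $R$ vanish. For every admissible controller,
$$\det(I-KR(\zeta))=\frac{(p-3)^2}{(p+1)^2},$$
which vanishes at $\zeta=2$. By Theorem 2(ii), the closed loop has an eigenvalue equivalent to $2/\eta$, even when the hyperbolic model converges in finite time.

### D. Interpretation and limits of the results

At frequency $\omega$, diffusion multiplies the gain of path $i$ by about $e^{-\eta\omega^2\kappa_i}$. However small $\eta$ is, all the attenuations in (5) are reached at some frequency. A controller must therefore tolerate the entire family at once, which is why Theorem 3 reduces to a gain margin problem.

Theorem 2 does not cover the critical case in which $\det(I-KR)$ vanishes on the imaginary axis but not to its right. This case cannot occur for diagonal diffusion. The theorem also excludes singular diffusion matrices that are not of the block form of Section III-A, such as Kelvin–Voigt damping. When $\alpha_*=0$, it rules out a uniform decay rate but does not decide stability for a given $\eta$.

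## V. Concluding remarks

The effect of a small diffusion on a hyperbolic closed loop can be computed from the spectrum of the model and from explicit families of difference equations. For diagonal diffusion, this gives a complete criterion for robust stability. For two equations with a known actuation delay, it imposes a sharp bound on the achievable decay rate, attained by a backstepping controller with two memory terms. Degenerate physical viscosities and quasilinear systems remain to be treated.

## Appendix: proof of Lemma 3

We drop the index $k$. Let $\gamma$ be a lower bound for the $\sigma_k$. The right-hand side of (7) is bounded in $L^2$. Taking the scalar product of (7) with $y$ and using (3), we get
$$(\operatorname{Re}s-\gamma)\|y\|^2+\eta\|y_V'\|^2+|w_{\rm out}|^2+|y_{\rm in}|^2\le C.\tag{14}$$
In particular $\|w-y\|\le C\sqrt\eta$, and all boundary values of $y$ and $w$ are bounded.

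If $s$ converges, (7) bounds $\Lambda w$ in $H^1$, and the first assertion follows by compactness.

From now on $|s|\to\infty$. Take the scalar product of the rows in $V$ with $y_V$, integrate by parts, and take moduli. By (14), this gives $|s|\|y_V\|^2\le C(\eta^{-1/2}\|y_V\|+1)$. Hence
$$\|y_V\|^2\le C\Big(\frac1{\eta|s|^2}+\frac1{|s|}\Big).\tag{15}$$
We may pass to subsequences below, because the limits in the statement will be identified uniquely.

**Case (a).** Let $\phi_i$ be the primitive of $1/\lambda_i$ that vanishes at the inflow of $i$. It equals $\tau_i$ at the outflow. Set $z_i=e^{i\omega\phi_i}w_i$. Since $y=w+\eta\Lambda^{-1}Dy'$, equation (7) becomes
$$(\lambda_iz_i)'+(\operatorname{Re}s)\,z_i=e^{i\omega\phi_i}\big(My+f-\eta s\,\Lambda^{-1}Dy'\big)_i.\tag{16}$$
The right-hand side is bounded in $L^2$, because $\eta|s|\|y_V'\|\le C\sqrt\eta\,|s|$. So $z$ is bounded in $H^1$ and converges uniformly to some $z^*$. Moreover, $y_j-e^{-i\omega\phi_j}z_j^*\to0$ in $L^2$.

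The functions $e^{\pm i\omega\phi_i}$ tend weakly-$*$ to zero in $L^\infty$. So does $e^{i\omega(\phi_i-\phi_j)}$ when $\lambda_i\not\equiv\lambda_j$, since its phase is nowhere stationary. When $\lambda_i\equiv\lambda_j$, we have $\phi_i=\phi_j$. Therefore
$$y\rightharpoonup0,\qquad e^{i\omega\phi_i}(My+f)_i\rightharpoonup(M^\natural z^*)_i.$$
For a test function $\chi\in C_c^\infty(0,1)$, integration by parts gives
$$-\eta s\int\chi\,e^{i\omega\phi_i}\frac{D_{ij}}{\lambda_i}\,y_j'=i\eta s\omega\int\chi\,e^{i\omega\phi_i}\frac{D_{ij}}{\lambda_i^2}\,y_j+O(\eta|s|)\ \longrightarrow\ -\theta\int\chi\,\frac{D^\natural_{ij}}{\lambda_i^2}\,z_j^*.$$
Thus
$$(\Lambda z^*)'+\sigma z^*=(M^\natural-\theta\Lambda^{-2}D^\natural)z^*,\qquad z^*_{\rm in}=u.$$
Comparison with (4) gives $z^*_{\rm out}=E(\sigma)\Gamma_\theta u$. Finally, $w_{\rm out}=E(i\omega)z_{\rm out}\to\Phi E(\sigma)\Gamma_\theta u$. If $u=0$, then $z^*=0$ and $y\to0$ in $L^2$.

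**Cases (b) and (c), components outside $V$.** In case (b), (15) gives $y_V\to0$ in $L^2$. For $i\notin V$, equation (16) has no diffusion term. The argument of case (a) applies to these rows, and their outflows converge to those of $\Phi E(\sigma)\Gamma_\infty u$. It also gives the assertions about $y$.

In case (c), (14) gives $y\to0$ in $L^2$. For $i\notin V$, multiply row $i$ of (7) by $\phi_i\bar y_i$, integrate, and take real parts. Since $\phi_i\ge0$ and $\operatorname{Re}s\ge0$ eventually, we obtain $|y_{i,\rm out}|^2\le C\|y\|\to0$.

**Cases (b) and (c), components in $V$.** We must show that their outflows converge to those of $R(\zeta)u$. We treat the end $x=0$, the other being symmetric.

*1) $\zeta=\infty$.* By (14) and (15),
$$\|y_V\|_\infty^2\le C\big(\|y_V\|^2+\|y_V\|\|y_V'\|\big)\le C\big(|s|^{-1}+(\eta|s|)^{-1/2}\big)\to0.$$
Since $w_{\rm out}=y_{\rm out}$, the outflows tend to zero.

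*2) $\zeta\ne0,\infty$.* Set $Y(X)=y_V(\eta X)$ and $W(X)=w_V(\eta X)$. By (14) and (15), $Y$ is bounded in $H^1(0,1/\eta)$. With coefficients evaluated at $\eta X$, we have
$$W=Y-\Lambda^{-1}DY',\qquad(\Lambda W)'=-\eta sY+O_{L^2}(\sqrt\eta).$$
So $W$ is also bounded in $H^1(0,1/\eta)$. Both functions converge locally uniformly on $[0,\infty)$. Their limits belong to $H^1(0,\infty)$ and solve (6) with its boundary conditions. The outflows therefore converge to those of $R(\zeta)u$.

*3) $\zeta=0$.* Set
$$\ell=\big(\eta|s|^2+\operatorname{Re}s-\gamma\big)^{-1}\to0,\qquad Y(X)=y_V(\ell X).$$
Then $Y$ solves an equation of the form (7) on $(0,1/\ell)$, with coefficients $\Lambda(\ell X)$ and $D(\ell X)$, and parameters $\tilde\eta=\eta/\ell$ and $\tilde s=\ell s$. Its whole right-hand side is $O(\sqrt\ell)$ in $L^2$.

We have $\tilde\eta=(\eta|s|)^2+\eta(\operatorname{Re}s-\gamma)\to0$. Along a subsequence, $\tilde\eta|\tilde s|^2\to\tilde\theta\ge0$ and $\operatorname{Re}\tilde s\to\tilde\sigma\ge0$. By (14) and (15),
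$$\|Y\|^2=\|y_V\|^2/\ell\le C,\qquad\tilde\eta\|Y'\|^2=\eta\|y_V'\|^2\le C.$$

We repeat the argument of case (a) on each bounded interval in $X$, using the phases $\int_0^X dX'/\lambda_i(\ell X')$. There are two possibilities.

- If $\tilde\theta>0$, then $|\operatorname{Im}\tilde s|\to\infty$. The phases are bounded in $C^2$, and the differences of phases for distinct speeds have derivatives bounded away from zero. So the weak limits are computed as before.
- If $\tilde\theta=0$, the diffusion term in (16) tends to zero in $L^2$, and no oscillation is needed.

In both situations $z$ converges locally uniformly on $[0,\infty)$ to a function $z^*\in L^2(0,\infty)$ that satisfies
$$\Lambda(0)(z^*)'+\big(\tilde\sigma+\tilde\theta\,\Lambda(0)^{-2}D^\natural(0)\big)z^*=0.$$
The groups of equal speeds are decoupled in this equation. For a group with negative speed, the Euclidean norm of $z^*$ is nondecreasing in $X$, because $\tilde\sigma,\tilde\theta\ge0$ and the corresponding block of $D$ has a positive definite symmetric part. Since $z^*$ is square integrable, it vanishes on that group. The outflows at $x=0$ thus tend to zero, in agreement with $R(0)=0$. ∎

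## References

[1] J. Auriol, U. J. F. Aarsnes, P. Martin and F. Di Meglio. Delay-robust control design for two heterodirectional linear coupled hyperbolic PDEs. arXiv:1709.04274, 2017.

[2] G. Bastin and J.-M. Coron. *Stability and Boundary Stabilization of 1-D Hyperbolic Systems*. Birkhäuser, 2016.

[3] G. Bastin, J.-M. Coron and A. Hayat. Diffusion and robustness of boundary feedback stabilization of hyperbolic systems. *Math. Control Signals Systems*, 35, 2023.

[4] G. Bastin, J.-M. Coron and A. Hayat. The usefulness of viscosity for the robustness of boundary feedback control of an unstable fluid flow system. Preprint.

[5] E. Cerpa and F. Labra. Effect of a fourth-order diffusion term on the robustness of the transfer function stability for hyperbolic systems. arXiv:2611.05845, 2026.

[6] J.-M. Coron and H.-M. Nguyen. Dissipative boundary conditions for nonlinear 1-D hyperbolic systems: sharp conditions through an approach via time-delay systems. *SIAM J. Math. Anal.*, 47, 2015.

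[7] J.-M. Coron, R. Vazquez, M. Krstic and G. Bastin. Local exponential $H^2$ stabilization of a $2\times2$ quasilinear hyperbolic system using backstepping. *SIAM J. Control Optim.*, 51, 2013.

[8] P. V. Danckwerts. Continuous flow systems: distribution of residence times. *Chem. Eng. Sci.*, 2, 1953.

[9] M. Gisclon and D. Serre. Étude des conditions aux limites pour un système strictement hyperbolique via l'approximation parabolique. *C. R. Acad. Sci. Paris*, 319, 1994.

[10] J. K. Hale and S. M. Verduyn Lunel. Strong stabilization of neutral functional differential equations. *IMA J. Math. Control Inform.*, 19, 2002.

[11] M. Lichtner. Spectral mapping theorem for linear hyperbolic systems. *Proc. Amer. Math. Soc.*, 136, 2008.

[12] M. Lichtner, M. Wolfrum and S. Yanchuk. The spectrum of delay differential equations with large delay. *SIAM J. Math. Anal.*, 43, 2011.

[13] H. Logemann, R. Rebarber and G. Weiss. Conditions for robustness and nonrobustness of the stability of feedback systems with respect to small delays in the feedback loop. *SIAM J. Control Optim.*, 34, 1996.

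[14] G. Métivier and K. Zumbrun. Large viscous boundary layers for noncharacteristic nonlinear hyperbolic problems. *Mem. Amer. Math. Soc.*, 175, 2005.

[15] W. Michiels, F. Bribiesca-Argomedo and J. Auriol. On hyperbolic PDEs, filtered feedback control laws, and fractal-like stability crossing curves. arXiv:2603.20877, 2026.

[16] A. Tannenbaum. Feedback stabilization of linear dynamical plants with uncertainty in the gain factor. *Internat. J. Control*, 32, 1980.

[17] E. Vesentini. On the subharmonicity of the spectral radius. *Boll. Un. Mat. Ital.*, 1968.
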